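\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\title[Vanishing and Frobenius for klt complete intersections]{Kawamata--Viehweg vanishing and Murphy's law for Frobenius on klt complete intersections}
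\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kawamata--Viehweg vanishing theorem, in every dimension and every characteristic, for $\Q$-factorial varieties of Fano type whose class group is free and whose Cox ring is a complete intersection. We also show that every scheme of finite type with a $p^{-1}$-linear operator is, locally, the non-$F$-regular locus of a terminal hypersurface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model programme in characteristic zero rests on the Kawamata--Viehweg vanishing theorem. In characteristic $p$, this theorem can fail even on klt Fano varieties \cite{CT19,Tot19}. The usual substitute is a splitting of the Frobenius morphism, so it is important to know what the klt condition says about Frobenius.

Cascini, Tanaka and Witaszek found, in each characteristic, a klt del Pezzo surface with no Frobenius splitting and a canonical threefold singularity which is not $F$-pure \cite{CTW18}. Their examples leave two questions. Does vanishing survive when there is no splitting? Does the klt condition restrict the action of Frobenius at all?

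Positive answers are known in low dimension. Vanishing holds on log del Pezzo surfaces if $p>5$ \cite{CTW17,ABL22}, and on threefolds of Fano type if $p$ is large \cite{Jia26}. These proofs rely on classification or on boundedness. Moreover, log del Pezzo pairs with standard coefficients are quasi-$F$-split if $p>41$ \cite{KTT}. Here we study both questions in arbitrary dimension. Our first result needs no Frobenius splitting, no lifting to characteristic zero, no resolution of singularities and no bound on $p$.

\begin{theorem}\label{t-vanishing}
Let $X$ be a $\Q$-factorial projective variety of Fano type over an algebraically closed field. Assume that $\Cl(X)$ is free of finite rank and that the Cox ring of $X$ is a complete intersection. Let $(X,\Delta)$ be a klt pair, and let $D$ be a Weil divisor such that $D-(K_X+\Delta)$ is nef and big.

Then $H^i(X,\cO_X(D))=0$ for all $i>0$.
\end{theorem}

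The boundary $\Delta$ is arbitrary, and the equations of $X$ need not be nef on an ambient toric variety. The variety $X$ need not be globally $F$-split (Remark \ref{r-example}). The examples of \cite{CT19,Tot19} show that Fano type alone is not enough. We do not settle whether it is enough when $p$ is large with respect to $\dim X\geq 4$.

For the second question, recall that a hypersurface $X$ has a Frobenius trace $F_*\cO_X\to\cO_X$, unique up to a unit. It preserves the test ideal $\tau(X)$, and hence acts on the subscheme $V(\tau(X))$ along which $X$ is not strongly $F$-regular. We show that this subscheme and this action are subject to no condition at all. In the language of \cite{Vak06}, they satisfy Murphy's law.

\begin{theorem}\label{t-murphy}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $W\subsetneq\A^n_k$ be a closed subscheme defined by at most $p^n$ equations, let $\varphi\colon F_*\cO_W\to\cO_W$ be an $\cO_W$-linear map, and let $o\in W$ be a closed point.

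Then there are an affine neighbourhood $S\subset \A^n_k$ of $o$ and a hypersurface $X\subset S\times\A^3_k$ with canonical singularities such that:
\begin{enumerate}
\item $V(\tau(X))=(W\cap S)\times\{0\}$ as schemes, and $X$ is smooth elsewhere;
\item a Frobenius trace of $X$ induces $\varphi$ on $W\cap S$;
\item $X$ is terminal if $W$ has codimension at least two.
\end{enumerate}
\end{theorem}

The conditions on the number of equations and on the codimension always hold after embedding $\A^n$ in a larger affine space. If $W$ is a point of $\A^1$ and $\varphi=0$, we recover \cite[Theorem 1.2]{CTW18}. If $W$ is a point of $\A^1$ or $\A^2$ and $\varphi\neq0$, we obtain, in every characteristic, a canonical threefold and a terminal fourfold which are $F$-pure but not strongly $F$-regular. For Gorenstein singularities and $p>5$, these dimensions are the smallest possible, by \cite{Har98} and \cite[Proposition 4.8]{KT26}.

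The construction has a projective version.

\begin{theorem}\label{t-global}
Let $B\neq0$ be an effective divisor on $\mathbb P^n_k$, with $n\geq1$. Then there is a klt Fano variety of dimension $n+3$ which is globally $F$-split (resp.\ globally $F$-regular) if and only if $(\mathbb P^n_k,\frac1{p-1}B)$ is.

Moreover, in every characteristic there is a klt Fano threefold which is globally $F$-split but not globally $F$-regular.
\end{theorem}

Finally, the $F$-signature is often regarded as the analogue of the normalised volume; see \cite{LLX20,LP26}. In a fixed characteristic, the volume gives no lower bound for it, even among strongly $F$-regular singularities.

\begin{theorem}\label{t-signature}
In every characteristic $p>0$, there is a sequence of isolated, terminal and strongly $F$-regular hypersurface singularities of dimension four whose normalised volumes are at least $(p+1)^{-4}$ and whose $F$-signatures tend to zero.
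\end{theorem}

The proof of Theorem \ref{t-vanishing} starts from a version, for complete intersections in any characteristic, of Reid's weight inequality for canonical hypersurfaces \cite[\S4]{Rei87}. We combine it with two known devices: the comparison of weights across a wall, as in Teleman's quantisation theorem \cite{Tel00}, and the zonotope which appears in Stanley's work on semi-invariants \cite{Sta82}. The other three theorems come from letting the elliptic curve of \cite[\S5]{CTW18} vary in a family. The appearance of the Hasse invariant as a boundary with coefficient $\frac1{p-1}$ is familiar from the work of Das and Schwede on the $F$-different \cite{DS17}.

Theorems \ref{t-vanishing}--\ref{t-signature} are proved, in this order, in Sections \ref{s-vanishing}--\ref{s-signature}.

\section{Preliminary Results}

\subsection{Notation}

The ground field $k$ is algebraically closed. It has characteristic $p>0$, except in Section \ref{s-vanishing}, where the characteristic is arbitrary. Varieties are integral, and boundaries are effective $\Q$-divisors. A normal projective variety $X$ is \emph{of Fano type} if $-(K_X+\Delta_0)$ is ample for some klt pair $(X,\Delta_0)$.

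A \emph{divisorial valuation} of a function field $K/k$ is a valuation $v=c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $K$. For a rational differential form $\omega$ of top degree, we put
\[
v(\omega)=c\,(1+\ord_E\omega),
\]
with $v(0)=\infty$. For the trivial valuation we put $v(\omega)=0$ if $\omega\neq 0$. We write $A_{X,\Delta}(v)$ for the log discrepancy. Thus $A_X(v)=v(\omega)$ if $\omega$ generates $\omega_X$ at the centre of $v$. A pair is \emph{klt} if $A_{X,\Delta}(v)>0$ for all divisorial valuations with a centre on $X$. See \cite{KM98} for the other classes of singularities, and \cite{SS10} for global $F$-splitting and $F$-regularity.

\subsection{Preliminaries}

All our estimates of discrepancies come from the following lemma.

\begin{lemma}\label{l-restrict}
Let $K\subset L$ be function fields over $k$, let $v$ be a divisorial valuation of $L$, and let $w=v|_K$. Let $\eta\neq 0$ be a top form of $K$, and let $y_1,\dots,y_m\in L^\times$, where $m=\operatorname{trdeg}(L/K)$. Then $w$ is trivial or divisorial, and
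\[
v(\eta\wedge\dlog y_1\wedge\dots\wedge\dlog y_m)\geq w(\eta).
\]
Equality holds if $L=K(y_1,\dots,y_m)$ and $v$ is a monomial extension of $w$, that is, $v(\sum a_uy^u)=\min_u v(a_uy^u)$ for $a_u\in K$.
\end{lemma}

\begin{proof}
The first claim follows from Abhyankar's inequality and \cite[Lemma 2.45]{KM98}. Since $k$ is perfect, we may write $\eta=a\dlog z_1\wedge\dots\wedge\dlog z_n$ with $w(\eta)=w(a)$. If $w$ is divisorial, we take for $z_1,\dots,z_n$ \'etale coordinates at the generic point of its divisor, with $z_1$ an equation of that divisor. A wedge product of forms $\dlog$ has at most a simple pole along any divisor, and this gives the inequality. A monomial extension is a toric valuation in the coordinates $z,y$, along which the pole is exactly simple.
\end{proof}

We shall use the following facts; see \cite{Fed83,ST12}. Let $A$ be the coordinate ring of an affine open subset of $\A^n$. Then $\Hom_A(F_*A,A)$ is generated by a map $\Phi_A$ which sends a monomial $\prod s_i^{b_i}$ to $\prod s_i^{(b_i+1)/p-1}$ if all these exponents are integers, and to zero otherwise. We omit $F_*$ from the notation, and we call an ideal \emph{stable} under a map if it is sent into itself.

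\begin{itemize}
\item The ideal $\Phi_A(gA)$ is the smallest ideal $I$ such that $g\in I^{[p]}$. Hence $I$ is stable under $\Phi_A(h\,\cdot)$ if and only if $hI\subset I^{[p]}$. Every $A/I$-linear map $F_*(A/I)\to A/I$ is induced by such an $h$.
\item If $R=A/(f)$ is a normal domain, then $\Phi_A(f^{p-1}\,\cdot)$ induces a generator of $\Hom_R(F_*R,R)$. Any generator is called a \emph{Frobenius trace}. The ring $R$ is $F$-pure if and only if the trace is surjective.
\item The test ideal $\tau(R)$ is the smallest non-zero ideal stable under the trace. Its zero locus lies in the singular locus, and $\tau(R)=R$ if and only if $R$ is strongly $F$-regular.
\end{itemize}

\section{Vanishing for complete intersection Cox rings}\label{s-vanishing}

In this section we prove Theorem \ref{t-vanishing}. We begin with the weight inequality. Given weights $w=(w_1,\dots,w_N)\in\Z_{\geq0}^N$, we denote by $\ord_wf$ the least weight of a monomial of $f\in k[z_1,\dots,z_N]$.

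\begin{lemma}\label{l-reid}
Let $V=\{f_1=\dots=f_c=0\}\subset\A^N$ be a normal complete intersection variety which lies in no coordinate hyperplane. Let $g$ be a polynomial which is non-zero on $V$, and assume that $(V,b\divi g)$ is klt near a closed point $o$, where $b\in\Q_{\geq 0}$. Let $w\neq0$ be weights such that $z_i(o)=0$ whenever $w_i>0$. Then
\[
\sum_iw_i>\sum_j\ord_wf_j+b\ord_wg.
\]
\end{lemma}

\begin{proof}
Put $m_j=\ord_wf_j$. In $k(V)(t)$, let $z_i'=z_i/t^{w_i}$, and let $B=k[z',t]$. The variety $\mathcal V=\Spec B\subset\A^{N+1}$ is isomorphic to $V\times\mathbb G_m$ over $\{t\neq0\}$. The polynomials $f_j'=t^{-m_j}f_j(t^wz')$ vanish on $\mathcal V$. The curve $\{o\}\times\mathbb G_m$ is given by $z'=o$, so $(o,0)\in\mathcal V$. Choose a prime divisor $E$ on the normalisation $\Spec\overline B$ lying over a component of $\{t=0\}$ through $(o,0)$, and let $v=\ord_E$.

Consider the residue forms
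\[
\omega=\frac{dz_1\wedge\dots\wedge dz_N}{df_1\wedge\dots\wedge df_c},\qquad
\sigma=\frac{dz'_1\wedge\dots\wedge dz'_N\wedge dt}{df'_1\wedge\dots\wedge df'_c}
\]
on $V$ and $\mathcal V$. We claim that $\ord_E\sigma\leq0$. Choose general linear coordinates $(\xi,\zeta)$ on $\A^{N+1}$, where $\zeta=(\zeta_1,\dots,\zeta_c)$, so that $B$ is finite and generically \'etale over $k[\xi]$. Up to a constant, $\sigma=d\xi/J$ with $J=\det(\partial f'/\partial\zeta)$. Let $J_B$ and $J_{\overline B}$ be the Jacobian ideals of $B$ and $\overline B$ over $k[\xi]$. Then $J\in J_B$ and $\ord_Ed\xi=\ord_EJ_{\overline B}$. The theorem of Lipman and Sathaye \cite[Theorem 2]{LS81} states that
\[
J_B\cdot(\overline B:J_{\overline B})\subset B.
\]
Hence $\ord_EJ\geq\ord_EJ_{\overline B}$, which proves the claim.

In particular, $v(\sigma)\leq1\leq v(t)$. Since $\omega\wedge\dlog t=\pm t^{\sum w_i-\sum m_j-1}\sigma$, we obtain
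\[
v(\omega\wedge\dlog t)\leq v(t)\Big(\sum w_i-\sum m_j\Big).
\]
Also $v(g)\geq v(t)\ord_wg$. The restriction $v_0$ of $v$ to $k(V)$ is non-trivial, because $v(z_i)>0$ if $w_i>0$. The closure of its centre contains $o$. By Lemma \ref{l-restrict},
\[
0<v_0(\omega)-b\,v_0(g)\leq v(t)\Big(\sum w_i-\sum m_j-b\ord_wg\Big).\qedhere
\]
\end{proof}

Now let $X$ be as in Theorem \ref{t-vanishing}, with $\dim X>0$. Choose Weil divisors $D_1,\dots,D_r$ whose classes form a basis of $M=\Cl(X)$, and write $D_u=\sum u_iD_i$. By assumption, the Cox ring has a graded presentation
\[
R=\bigoplus_{u\in M}H^0(X,\cO_X(D_u))\,y^u=k[z_1,\dots,z_N]/(f_1,\dots,f_c),
\]
where $f_1,\dots,f_c$ is a homogeneous regular sequence and each $z_i$ is a non-constant homogeneous element of $R$. We put
\[
V=\Spec R,\qquad \gamma_i=\deg z_i,\qquad d_J=\sum_{j\in J}\deg f_j\quad (J\subset\{1,\dots,c\}).
\]
The $\gamma_i$ are non-zero and generate the effective cone, which contains no line. In particular, $0\in V$.

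For $\theta\in M_\Q$, let $U_\theta\subset\A^N$ be the union of the sets $\{\mathsf m\neq0\}$, where $\mathsf m$ runs over the monomials whose degree is a positive multiple of $\theta$. Thus $x\in U_\theta$ if and only if $\theta$ lies in the cone
\[
C(x)=\sum_{z_i(x)\neq0}\Q_{\geq0}\gamma_i.
\]
Note that $U_0=\A^N$. If $\theta$ is ample, then $V\cap U_\theta=\Spec_X\bigoplus_u\cO_X(D_u)$, and so
\begin{equation}\label{e-cox}
H^i(X,\cO_X(D_u))=H^i(U_\theta,\cO_V)_u.
\end{equation}

The part of this relative spectrum over the smooth locus of $X$ is a torsor under a torus. Its ring of functions is $R$, so its complement in the normal variety $V$ has codimension at least two. Let $\kappa$ be the class of $K_X$, and choose a top form $\eta$ on $X$ with $\divi\eta=D_\kappa$. Trivialising the torsor, we see that
\[
\omega=y^{-\kappa}\,\eta\wedge\dlog y_1\wedge\dots\wedge\dlog y_r
\]
generates $\omega_V$. The residue form is another homogeneous generator, so
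\begin{equation}\label{e-kappa}
\kappa=\sum_j\deg f_j-\sum_i\gamma_i.
\end{equation}

For a non-zero homogeneous element $a\in k(X)[y^{\pm1}]$, we denote by $D(a)$ the corresponding divisor on $X$. Any boundary is of the form $\Delta=bD(g)$, with $b\in\Q_{\geq0}$ and $g$ a homogeneous polynomial. We write $\delta$ for its class. The next lemma is a valuative form of the fact, known in characteristic zero \cite{GOST15}, that Cox rings of varieties of Fano type are klt.

\begin{lemma}\label{l-coxklt}
Assume that $(X,\Delta)$ is klt. Let $\beta\in M_\Q$ be ample, and put $\theta=\kappa+\delta+\beta$. Then $(V,b\divi g)$ is klt on $V\cap U_\theta$. In particular, $V$ is klt.
\end{lemma}

\begin{proof}
Let $v$ be a divisorial valuation with centre on $V\cap U_\theta$, and let $w=v|_{k(X)}$. For homogeneous $a\neq0$, the number $v(a)-w(D(a))$ depends only on $\deg a$. It defines a linear form $\mu$ on $M_\Q$. Lemma \ref{l-restrict} gives
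\[
v(\omega)-b\,v(g)\geq A_{X,\Delta}(w)-\mu(\kappa+\delta),
\]
where $A_{X,\Delta}(w)=0$ if $w$ is trivial.

Some multiple of $\beta$ has a section which does not vanish at the centre of $w$, and $v\geq 0$ on $R$. Thus $\mu(\beta)\geq0$. Some multiple of $\theta$ has a section $a$ with $v(a)=0$. Thus $\mu(\theta)\leq0$. Therefore
\[
v(\omega)-b\,v(g)\geq A_{X,\Delta}(w)+\mu(\beta).
\]
The right hand side is positive unless $w$ is trivial and $\mu(\beta)=0$. In that case $\mu$ is non-negative on the effective cone and vanishes at an interior point, so $\mu=0$. Then the centre of $v$ lies on the torsor, over the generic point of $X$. There $V$ is smooth and $g$ is a unit, so the log discrepancy is again positive.

For the last claim, take a klt boundary with $-(\kappa+\delta)$ ample, and $\theta=0$.
\end{proof}

For an integral linear form $\lambda$ on $M$, define weights $\lambda^\pm\in\Z^N_{\geq 0}$ and integers $P^\pm(\lambda)$ by
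\[
\lambda_i^\pm=\max\{\pm\lambda(\gamma_i),0\},\qquad P^\pm(\lambda)=\sum_i\lambda_i^\pm.
\]
Every non-zero homogeneous polynomial $f$ satisfies
\begin{equation}\label{e-ord}
\ord_{\lambda^\pm}f\geq\max\{\pm\lambda(\deg f),0\}.
\end{equation}
A \emph{wall} is a hyperplane in $M_\Q$ spanned by some of the $\gamma_i$. The walls divide $M_\Q$ into open \emph{chambers}, and $U_\theta$ is constant on each chamber.

\begin{lemma}\label{l-nef}
If $u\in M$ lies in the closure of the chamber containing $\theta$, then $H^i(U_\theta,\cO_V)_u=0$ for $i>0$.
\end{lemma}

\begin{proof}
We may assume that $U=U_\theta$ is non-empty. By the Koszul resolution of $\cO_V$, it suffices to show that $H^i(U,\cO_U)_{u-d_J}=0$ for all $i>0$ and all $J$.

Apply Lemma \ref{l-reid} to $V$ at the origin, with weights $\lambda^+$. By \eqref{e-ord}, we get $\lambda(d_J)<P^+(\lambda)$ whenever $P^+(\lambda)>0$. If $P^+(\lambda)=0$, then $\lambda(d_J)\leq0$. The function $P^+$ is linear on each of finitely many rational polyhedral cones covering the dual space. Checking on their generators, we find a rational $\epsilon\in(0,1)$ with $\lambda(d_J)\leq(1-\epsilon)P^+(\lambda)$ for all $\lambda$. Since $P^+$ is the support function of $\sum_i[0,1]\gamma_i$, it follows that
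\[
d_J=\sum a_i\gamma_i\qquad\text{with }a_i\in\Q\cap[0,1).
\]

Let $m>0$ be sufficiently divisible. The finite map $z_i\mapsto z_i^m$ pulls $U$ back to itself, and $\prod z_i^{ma_i}$ belongs to a homogeneous basis of $k[z]$ over $k[z_1^m,\dots,z_N^m]$. Hence $H^i(U,\cO_U)_{u-d_J}$ is a direct summand of $H^i(U,\cO_U)_{mu}$. The quotient of $U$ by the torus $\Spec k[M]$ is geometric, and it is a projective toric variety. As $U\subset U_u$, the degree $mu$ defines a globally generated line bundle on it. Its higher cohomology is zero by Demazure's vanishing theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-vanishing}]
Let $u$ be the class of $D$, so that $u=\kappa+\delta+\alpha$ with $\alpha$ nef and big. We move from the ample cone to $u$, and show that the cohomology in degree $u$ does not change on the way.

\setcounter{step}{0}
\begin{step}We choose the path.\end{step}

Let $\alpha'\in M_\Q$ be a general ample class close to $\alpha$. We may assume that:
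\begin{itemize}
\item $\alpha'$ lies in a chamber whose closure contains $\alpha$;
\item no point $u+\tau\alpha'$ with $\tau>0$ lies on two distinct walls.
\end{itemize}
Consider the groups $H^i(U_{u+\tau\alpha'},\cO_V)_u$. For $\tau\gg0$ they equal $H^i(X,\cO_X(D))$, by \eqref{e-cox}. For small $\tau>0$ they vanish if $i>0$, by Lemma \ref{l-nef}.

Suppose that $\theta=u+\tau\alpha'$, with $\tau>0$, lies on the wall $\ker\lambda$. Choose the sign of $\lambda$ so that $\lambda(\alpha')>0$. Then
\[
\lambda(\alpha)\geq0\qquad\text{and}\qquad\lambda(u)<0.
\]
Let $\theta_\pm=\theta\pm\epsilon\alpha'$ for small $\epsilon>0$. It remains to show that the restriction maps
\[
H^i(U_\theta,\cO_V)_u\longrightarrow H^i(U_{\theta_\pm},\cO_V)_u
\]
are isomorphisms.

\begin{step}We bound the weights of the local cohomology along $Z_\pm=U_\theta\setminus U_{\theta_\pm}$.\end{step}

Let $x\in U_\theta$. Since $\theta$ lies on only one wall, it lies either in the interior of $C(x)$, or in the relative interior of a face of $C(x)$ which spans $\ker\lambda$. It follows that
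\[
Z_\pm=U_\theta\cap\{z_i=0\text{ for all }i\text{ with }\lambda_i^\pm>0\}.
\]
Cover $U_\theta$ by sets $\{\mathsf m\neq0\}$, where $\mathsf m$ is a monomial with $\lambda(\deg\mathsf m)=0$. Their intersections have the same form. If such a set meets $Z_+$ or $Z_-$, then $\mathsf m$ involves only variables with $\lambda(\gamma_i)=0$.

In this case the local cohomology of $k[z][1/\mathsf m]$ along $Z_+$ is spanned by monomials whose exponents are negative when $\lambda(\gamma_i)>0$, and non-negative when $\lambda(\gamma_i)<0$. So its $\lambda$-weights are at most $-P^+$, where we write $P^\pm=P^\pm(\lambda)$. Similarly, the $\lambda$-weights along $Z_-$ are at least $P^-$. By the Koszul resolution, the groups $H^i_{Z_\pm}(U_\theta,\cO_V)_u$ vanish for all $i$, provided that
\begin{equation}\label{e-window}
\lambda(d_J)-P^+<\lambda(u)<\lambda(d_J)+P^-\qquad\text{for all }J.
\end{equation}
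They also vanish if $V$ does not meet $Z_+\cup Z_-$.

\begin{step}We prove \eqref{e-window} when $V$ meets $Z_+\cup Z_-$.\end{step}

Recall that $\lambda(u)<0$. By \eqref{e-kappa}, and after replacing $J$ by its complement in the left inequality, it is enough to show that
\begin{equation}\label{e-two}
P^-+\lambda(d_J)+\lambda(\delta)+\lambda(\alpha)>0\quad\text{and}\quad P^-+\lambda(d_J)\geq0
\end{equation}
for all $J$. If $P^-=0$, then $\lambda$ is non-negative on the effective cone and positive on the big class $\alpha$, so \eqref{e-two} holds.

Assume that $P^->0$. Take a point of $V\cap Z_\pm$ and pass to its limit under the one-parameter subgroup $\mp\lambda$. We obtain a point $o\in V\cap U_\theta$ with $z_i(o)=0$ whenever $\lambda(\gamma_i)\neq0$. The class $\theta-\kappa-\delta=\alpha+\tau\alpha'$ is ample, so $(V,b\divi g)$ is klt near $o$ by Lemma \ref{l-coxklt}. Lemma \ref{l-reid}, applied with the weights $\lambda^-$, and \eqref{e-ord} give
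\[
P^->\sum_j\max\{-\lambda(\deg f_j),0\}+\max\{-\lambda(\delta),0\}.
\]
Since $\lambda(\alpha)\geq0$, this implies \eqref{e-two}.
\end{proof}

\section{Terminal singularities with prescribed test ideal}\label{s-murphy}

In this section we prove Theorem \ref{t-murphy}. Give the variables of $P=k[x_1,x_2,x_3]$ the weights
\[
(e_1,e_2,e_3)=(1,1,1)\ \text{ if }p\neq3,\qquad(e_1,e_2,e_3)=(1,1,2)\ \text{ if }p=3.
\]
Then $d=e_1+e_2+e_3$ is prime to $p$. Let $\fm=(x_1,x_2,x_3)$. For a polynomial $f$, we denote by $[f]$ the coefficient of $(x_1x_2x_3)^{p-1}$. We call $Q\in P_d$ \emph{smooth} if its partial derivatives have no common zero except the origin. Its \emph{Hasse invariant} is $[Q^{p-1}]$.

The next lemma uses the well-known method of differentiating a power of the equation; compare \cite{BS15}.

\begin{lemma}\label{l-cubic}
Let $Q\in P_d$ be smooth.
\begin{enumerate}
\item There is $G\in P_d$ such that $[GQ^{p-2}]\neq0$.
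\item For $m\geq1$, the map $P_{pm}\to P_m$, $a\mapsto\Phi_P(Q^{p-1}a)$, is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial derivatives of $Q$ form a regular sequence of degrees $d-e_i$, so the ideal they generate contains $P_{>d}$. Let $\mathcal H=H^3_\fm(P)$, so that $\mathcal H_{-d-m}$ is dual to $P_m$. Take $0\neq\xi\in\mathcal H_{-d-m}$ with $m\geq0$. Its Frobenius image $F(\xi)$ is non-zero and is killed by the derivations $\partial_i$.

Suppose that $Q^jF(\xi)=0$ for some $j\leq p-1$, and take $j$ minimal. Differentiating, we see that $Q^{j-1}F(\xi)\neq0$ is killed by $P_{>d}$, so its degree is at least $-2d$. Thus $d(j-1)-p(d+m)\geq-2d$, that is,
\[
j\geq p-1+\frac{pm}d.
\]
For $m=0$, it follows that $Q^{p-2}F(\xi)$ is a non-zero element of $\mathcal H_{-2d}$, which gives (1). For $m\geq1$, it follows that $\xi\mapsto Q^{p-1}F(\xi)$ is injective, which is dual to (2).
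\end{proof}

From now on we fix a smooth $Q_0\in P_d$ with $[Q_0^{p-1}]=0$ and $Q_0(0,0,1)\neq0$. If $p\neq3$, we take a supersingular plane cubic. If $p=3$, we take $x_1^4+x_2^4+x_3^2$. For reasons of degree, $Q_0^{p-1}\in\fm^{[p]}$. We also fix $G$ as in Lemma \ref{l-cubic}(1) for $Q_0$. The polynomial $[(Q_0+tG)^{p-1}]\in k[t]$ then has a simple zero at $t=0$.

Let $S=\Spec A$ be open in $\A^n$, with coordinates $s_1,\dots,s_n$. Let $Q\in A\otimes P_d$ be smooth over every closed point of $S$, and let $H=[Q^{p-1}]\in A$. Given $0\neq g\in A$, put
\[
X=\{Q+g=0\}\subset S\times\A^3.
\]
The projection $X\to S$ is flat with integral fibres. The singular points of $X$ are the points $(s,0)$ with $g(s)=0$ and $dg(s)=0$. Hence $X$ is a normal variety.

\begin{lemma}\label{l-partial}
Let $v$ be a valuation on a field over $A\otimes P$, which is non-negative on $A\otimes P$ and finite on each $x_i$. Put $\rho=\min_iv(x_i)/e_i$. Then $v(\partial_iQ)=\rho(d-e_i)$ for some $i$. For this $i$, and $\{i,j,l\}=\{1,2,3\}$, we have $v(x_jx_l/\partial_iQ)\geq0$.
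\end{lemma}

\begin{proof}
Every element of $A\otimes P_m$ has value at least $\rho m$. The $\partial_iQ$ generate $A\otimes P_m$ for $m\gg0$. If $v(\partial_iQ)>\rho(d-e_i)$ for all $i$, then a high power of each variable has value greater than $\rho$ times its degree, contrary to the choice of $\rho$. The last claim holds because $e_j+e_l=d-e_i$.
\end{proof}

\begin{proposition}\label{p-canonical}
The variety $X$ is canonical. It is terminal if the locus $\{g=0,\ dg=0\}$ has codimension at least two in $S$.
\end{proposition}

\begin{proof}
Let $v=\ord_E$ have its centre in the singular locus of $X$. Then $v(g)>0$, so $w=v|_{k(S)}$ is a positive integral multiple of some $\ord_{E'}$. With $i,j,l$ as in Lemma \ref{l-partial}, the sheaf $\omega_X$ is generated by
\begin{equation}\label{e-form}
\omega=\frac{ds\wedge dx_j\wedge dx_l}{\partial_iQ}=\frac{x_jx_l}{\partial_iQ}\,ds\wedge\dlog x_j\wedge\dlog x_l,
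\end{equation}
where $ds=ds_1\wedge\dots\wedge ds_n$. By Lemma \ref{l-restrict},
\begin{equation}\label{e-discrepancy}
A_X(v)\geq A_S(w).
\end{equation}
Since $S$ is smooth, $A_S(w)$ is at least the codimension of the centre of $w$.
\end{proof}

The Hasse invariant plays no role in \eqref{e-discrepancy}, but it does enter the test ideal.

\begin{proposition}\label{p-test}
Let $\fb\subset A$ be the smallest ideal such that
\[
g\in\fb^{[p]}\qquad\text{and}\qquad H\fb\subset\fb^{[p]}.
\]
Then $\tau(X)=(\fm+\fb)\cO_X$, and a Frobenius trace of $X$ induces $\Phi_A(H\,\cdot)$ on $\cO_X/\tau(X)=A/\fb$.
\end{proposition}

\begin{proof}
Grade $B=A\otimes P$ by $B_m=A\otimes P_m$. The trace of $X$ is induced by
\[
\psi(a)=\Phi_B\big((Q+g)^{p-1}a\big)=\sum_{j=0}^{p-1}(-1)^j\,\Phi_B(Q^{p-1-j}g^ja).
\]
If $a\in B_m$, then the $j$-th term lies in $B_{(m-dj)/p}$. It is zero unless $(m-dj)/p$ is a non-negative integer.

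\setcounter{step}{0}
\begin{step}For an ideal $\fc\subset A$, the ideal $\fm B+\fc B$ is stable under $\psi$ if and only if $g\in\fc^{[p]}$ and $H\fc\subset\fc^{[p]}$.\end{step}

If $a\in A$, then $\psi(a)=\Phi_A(Ha)$. If $a\in B_m$ with $m>0$, then the component of $\psi(a)$ in $B_0$ comes from a term with $j\geq1$, so it lies in $\Phi_A(gA)$. This shows that the two conditions are sufficient. We note for later use that this direction does not need $Q$ to be smooth.

If $a\in B_d$, then $\psi(a)=-\Phi_A(g\,[aQ^{p-2}])$, since $p\nmid d$. The $A$-linear map $B_d\to A$, $a\mapsto[aQ^{p-2}]$, is surjective on each closed fibre by Lemma \ref{l-cubic}(1), and hence is surjective. Thus $\psi(B_d)=\Phi_A(gA)$. Together with the formula for $\psi|_A$, this shows that the conditions are necessary.

\begin{step}The preimage $J\subset B$ of $\tau(X)$ contains $\fm$.\end{step}

Let $m\geq1$ and $a\in B_{pm}$. As $p\nmid d$, only the term with $j=0$ contributes to $\psi(a)$. So $\psi\colon B_{pm}\to B_m$ is a composition of two maps. The first is $A$-linear: the coefficient of $x^b$ in the image of $a$ is the coefficient of $x^{pb}(x_1x_2x_3)^{p-1}$ in $Q^{p-1}a$. It is surjective by Lemma \ref{l-cubic}(2) and Nakayama's lemma. The second applies $\Phi_A$ to each coefficient, and is also surjective. Hence $\psi(B_{pm})=B_m$.

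Since $X$ is smooth outside $V(\fm)$, the ideal $J$ contains $B_{p^em}$ for $e\gg0$. Applying $\psi^e$, we get $B_m\subset J$.

Thus $J=\fm B+\fc B$ for some ideal $\fc\subset A$. By Step 1 and the minimality of $\tau(X)$, we have $\fc=\fb$. The last claim follows from the formula for $\psi|_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-murphy}]
Let $I=(b_1,\dots,b_r)$ be the ideal of $W$, with $r\leq p^n$. Choose a polynomial $h$ with $hI\subset I^{[p]}$ such that $\Phi(h\,\cdot)$ induces $\varphi$. For a general $c\in k^\times$, put
\[
Q=Q_0+c\,h\,G.
\]
Near $o$, the form $Q$ is smooth and, by the choice of $G$, its Hasse invariant $H$ is a unit multiple of $h$. Next, put
\[
g=\sum_{i=1}^rb_i^p\,g_i,
\]
where $g_1,\dots,g_r$ are general polynomials of degree at most $np$. At a point outside $W$, the conditions $g=0$ and $dg=0$ are $n+1$ independent linear conditions on the $g_i$. Along $W$ they hold automatically. Thus the locus $\{g=0,\ dg=0\}$ is the support of $W$.

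Since $r\leq p^n$, the $g_i$ are linearly independent modulo $\fm_o^{[p]}$, where $\fm_o$ is the ideal of $o$. So they are part of a basis of $A$ over $A^p$, for a small neighbourhood $S=\Spec A$ of $o$. It follows that $\Phi_A(gA)=I$. As $HI\subset I^{[p]}$, the ideal $\fb$ of Proposition \ref{p-test} equals $I$. The theorem now follows from Propositions \ref{p-canonical} and \ref{p-test}, after changing the trace by a unit.
\end{proof}

\section{Globally F-split klt Fano varieties}\label{s-global}

To obtain projective examples we make the equation homogeneous, at the cost of one more variable.

\begin{proof}[Proof of Theorem \ref{t-global}]
Let $A=k[s_0,\dots,s_n]$, let $\fn=(s_0,\dots,s_n)$, and let $h\in A$ be an equation of $B$. Let $\fb$ be the smallest non-zero ideal stable under $\Phi_A(h\,\cdot)$; it is homogeneous. By \cite[Proposition 5.3]{SS10}, the pair $(\mathbb P^n,\frac1{p-1}B)$ is globally $F$-split if and only if $h\notin\fn^{[p]}$. It is globally $F$-regular if and only if $\fb=A$.

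Choose $a\geq1$ and a non-zero homogeneous $g\in\fb^{[p]}\cap\fn^{[p]}$ of degree $ad+\deg h$. Put
\[
f=tQ_0+hG+g,\qquad R=A[t,x_1,x_2,x_3]/(f).
\]
We grade $R$ by $\deg s_i=1$, $\deg t=\deg h$ and $\deg x_i=ae_i$. Let $V=\Spec R$ and $X=\Proj R$, so that $\dim X=n+3$.

\setcounter{step}{0}
\begin{step}The variety $V$ is canonical.\end{step}

The polynomial $f$ is linear in $t$ with coprime coefficients, so it is irreducible. We have $\sum e_ix_i\partial_if=d(f-g)$ and $\partial_tf=Q_0$. Hence a singular point of $V$ satisfies
\[
g=0,\qquad Q_0=0,\qquad t\,\partial_iQ_0+h\,\partial_iG=0\quad(i=1,2,3).
\]
The last equations determine $t$ unless $x=0$. So the singular locus has codimension at least two, $V$ is normal, and $R[1/g]$ is regular.

The function field of $V$ is $k(s,x)$, and $\omega_V$ is generated by
\[
\omega=\frac{ds\wedge dx_1\wedge dx_2\wedge dx_3}{Q_0}=\pm\frac{x_jx_l}{\partial_iQ_0}\,ds\wedge\dlog Q_0\wedge\dlog x_j\wedge\dlog x_l.
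\]
If $v=\ord_E$ has its centre in the singular locus, then $w=v|_{k(s)}$ is non-trivial. Lemmas \ref{l-partial} and \ref{l-restrict} give $v(\omega)\geq w(ds)\geq1$.

\begin{step}The variety $X$ is klt and Fano.\end{step}

The group $\mathbb G_m$ acts freely outside $V\cap\{s=0\}$, which has codimension $n+1\geq2$. So $R=\bigoplus_mH^0(X,\cO_X(mL))$ for an ample $\Q$-Cartier Weil divisor $L$. The form $\omega$ has degree $n+1$, and therefore $-K_X\sim(n+1)L$.

Write $\omega=s_0^{n+1}\eta\wedge\dlog s_0$, where $\eta$ is a top form on $X$. Let $w$ be a divisorial valuation of $k(X)$. Extend it monomially to a valuation $v$ of $k(X)(s_0)$, choosing $v(s_0)$ so that $v$ is non-negative on all the variables and vanishes on one of them, say $z$. Let $e=\deg z$. Then $(s_0^e/z)^{n+1}\eta^{\otimes e}$ generates $\cO_X(eK_X)$ on $\{z\neq0\}$, which contains the centre of $w$. By the case of equality in Lemma \ref{l-restrict},
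\[
A_X(w)=w(\eta)+(n+1)v(s_0)=v(\omega)>0.
\]

\begin{step}We compare the Frobenius splittings.\end{step}

First, $X$ is globally $F$-split (resp.\ globally $F$-regular) if and only if $R$ is $F$-pure (resp.\ strongly $F$-regular). Indeed, these properties pass from $R$ to its Veronese subrings, and hence to $X$ by \cite[Proposition 5.3]{SS10}. Conversely, a splitting on $X$ (resp.\ a splitting along $\{g=0\}$), twisted by all multiples of $L$, gives a map $F^e_*R\to R$ which sends $1$ (resp.\ $g$) to $1$. This is enough, because $R[1/g]$ is regular.

Let $\Phi$ be the standard map on $A[t,x_1,x_2,x_3]$. In the variables $t$ and $x$, the only monomial of $tf^{p-1}$ with all exponents congruent to $-1$ modulo $p$ is $(tx_1x_2x_3)^{p-1}$. Its coefficient is $ch$, where $c=-[GQ_0^{p-2}]\neq0$. So the map $\Phi(tf^{p-1}\,\cdot)$ on $R$ restricts to $\Phi_A(ch\,\cdot)$ on the subring $A$. If $h\notin\fn^{[p]}$, its image contains $1$, and $R$ is $F$-pure. Moreover, $\tau(R)\cap A$ contains a power of $g$ and is stable under $\Phi_A(h\,\cdot)$. So if $\fb=A$, then $R$ is strongly $F$-regular.

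If $h\in\fn^{[p]}$, then $f\equiv tQ_0$ modulo $\fn^{[p]}$. Hence $f^{p-1}\in(\fm+\fn)^{[p]}$, and $R$ is not $F$-pure. Finally, suppose that $\fb\neq A$. The Hasse invariant of $tQ_0+hG$ is divisible by $h$. By Step 1 of the proof of Proposition \ref{p-test}, applied over $A[t]$, the non-zero proper ideal $(\fm+\fb)R$ is stable under the trace. So $R$ is not strongly $F$-regular. This proves the first assertion.

\begin{step}We construct the threefold.\end{step}

Take $n=0$, $h=s_0^{p-1}$, $a=1$ and $g=s_0^{p-1+d}$. Then $h\notin\fn^{[p]}$ and $\fb=(s_0)$. We used $n\geq1$ only to see that $\mathbb G_m$ acts freely in codimension one. This still holds, since $s_0$, $x_1$ and $x_2$ have degree one and $\dim V=4$. Therefore
\[
X=\{tQ_0+s_0^{p-1}G+s_0^{p-1+d}=0\}\subset\mathbb P(1,p-1,e_1,e_2,e_3)
\]
is a klt Fano threefold which is globally $F$-split but not globally $F$-regular.
\end{proof}

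\begin{remark}\label{r-example}
Take $n\geq2$, $h=0$, $\deg t=1$, and an irreducible form $g\in\fn^{[p]}$ of degree $ad+1$. The same proof shows that $X$ is a klt Fano variety which is not globally $F$-split. Here $Q_0$ is a prime element of $R$ and $R[1/Q_0]$ is factorial, so $R$ is factorial. Thus $\Cl(X)=\Z$ and $R$ is the Cox ring of $X$. So the hypotheses of Theorem \ref{t-vanishing} do not imply $F$-splitting in any characteristic.
\end{remark}

\section{F-signature and normalised volume}\label{s-signature}

Let $(B,\mathfrak M)$ be the local ring of $\A^5$ at the origin, and let $R=B/(f)$ be normal. The $F$-signature of $R$ is given by
\[
s(R)=\lim_{q=p^e\to\infty}q^{-4}\,\ell\big(B/(\mathfrak M^{[q]}:f^{q-1})\big);
\]
see \cite{BST12}. The \emph{normalised volume} of $R$ is the infimum of $A(v)^4\vol(v)$ over the divisorial valuations centred at the closed point. Here $A(v)$ is the log discrepancy, and
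\[
\vol(v)=\limsup_{m\to\infty}\frac{4!}{m^4}\,\ell\big(R/\{a\mid v(a)\geq m\}\big).
\]

We recall that if $w$ is a divisorial valuation centred at the origin of an affine space, and $\phi\neq0$ is a polynomial of multiplicity $m$ there, then
\begin{equation}\label{e-izumi}
w(\phi)\leq m\,A(w).
\end{equation}
Indeed, if $m\geq1$, then $\phi^{\lfloor(q-1)/m\rfloor}$ has multiplicity less than $q$, so the $F$-pure threshold of $\phi$ is at least $1/m$. The log canonical threshold is at least as large \cite[Theorem 3.3]{HW02}.

\begin{proof}[Proof of Theorem \ref{t-signature}]
Let $q_0\geq p$ be a power of $p$, and let
\[
f=Q+g,\qquad Q=Q_0+s_1^{p-1}G,\qquad g=s_1^p+s_2^{q_0+1}.
\]
Near the origin, $Q$ is smooth and its Hasse invariant is a unit multiple of $s_1^{p-1}$.

\setcounter{step}{0}
\begin{step}The singularity $R=B/(f)$ is isolated, terminal and strongly $F$-regular.\end{step}

The locus $\{g=0,\ dg=0\}$ is the origin, so the first two claims follow from Proposition \ref{p-canonical} and the description of the singular locus before it. The ideal $\fb$ of Proposition \ref{p-test} contains $\Phi_A(gA)$, and hence $s_2^{q_0/p}$. It is stable under $\Phi_A(s_1^{p-1}\,\cdot)$, so $s_2^m\in\fb$ implies $s_2^{\lfloor m/p\rfloor}\in\fb$. Thus $1\in\fb$.

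\begin{step}We have $s(R)\leq3/q_0^3$.\end{step}

Let $f_\infty=Q+s_1^p$ and $\mathfrak P=(x_1,x_2,x_3,s_1)$. By Step 1 of the proof of Proposition \ref{p-test}, we have $f_\infty^{p-1}\mathfrak P\subset\mathfrak P^{[p]}$. Iterating, we get $f_\infty^{q_0-1}\mathfrak P\subset\mathfrak P^{[q_0]}$. Since $f\equiv f_\infty$ modulo $\mathfrak M^{[q_0]}$, it follows that $f^{q_0-1}\mathfrak P\subset\mathfrak M^{[q_0]}$.

Let $q=q_0q'$. Then $f^{q-1}$ is a multiple of $(f^{q_0-1})^{q'}$, so
\[
(\mathfrak M^{[q]}:f^{q-1})\supset(f,\ x_1^{q'},\ x_2^{q'},\ s_1^{q'},\ s_2^q).
\]
As $Q_0(0,0,1)\neq0$, the ideal on the right has colength at most $3q'^3q=3q^4/q_0^3$.

\begin{step}The normalised volume of $R$ is at least $(p+1)^{-4}$.\end{step}

Let $v$ be a divisorial valuation centred at the closed point. The polynomial $g$ has multiplicity $p$, so $v(g)\leq pA(v)$ by \eqref{e-izumi} and \eqref{e-discrepancy}. Take $\rho$ and $i,j,l$ as in Lemma \ref{l-partial}. Since $Q=-g$ in $R$,
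\[
v(\partial_iQ)\leq\rho d\leq v(Q)\leq pA(v).
\]
By \eqref{e-form}, the form $ds\wedge dx_j\wedge dx_l$ is non-zero and has value at most $(p+1)A(v)$. So $s_1,s_2,x_j,x_l$ are algebraically independent. By Lemma \ref{l-restrict}, the restriction of $v$ to $k[s_1,s_2,x_j,x_l]$ has log discrepancy at most $(p+1)A(v)$.

By \eqref{e-izumi}, every non-zero polynomial of degree less than $m$ in these four variables has value less than $m(p+1)A(v)$. These polynomials form a space of dimension $\binom{m+3}4$. Hence $\vol(v)\geq((p+1)A(v))^{-4}$, as claimed.

Letting $q_0$ tend to infinity, we obtain the theorem.
\end{proof}

\end{document}
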